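# A complete rely–guarantee logic for quantum programs with shared qubits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a compositional Hoare logic for parallel quantum programs with shared variables, measurements and loops. Its assertions are Hermitian operators. It is sound and relatively complete for partial correctness, total correctness, and total correctness under fair scheduling. The proof transfers Stølen's history-variable method to quantum states. We also determine which conjunction of Hermitian assertions such a logic should use, and show that completeness needs quantum auxiliary variables and assertions with negative eigenvalues.

## 1. The problem and the results

An *effect* is an operator $A$ with $0\le A\le I$. Ying [1] proved quantum Hoare logic, with effects as assertions, relatively complete for sequential programs. The best results I know beyond the sequential case are these.

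- Ying, Zhou and Li [2] prove completeness for parallel programs with *disjoint* variables. For shared variables they give a sound rule for partial correctness, based on convex combinations, without a completeness theorem.
- Ying [3] (November 2026) gives a sound Owicki–Gries method for shared-qubit *circuits*, with subspaces as assertions. He writes that the extension to measurements and loops "remains a largely open problem". The obstacle he identifies for Hermitian assertions is that "a suitable notion of conjunction for such assertions remains to be developed".
- Feng and Xu [4] give a complete logic for nondeterministic sequential programs, with *sets* of Hermitian operators as assertions. It has no parallel composition.

We solve the shared-variable problem. As in [1, 2], relative completeness means that arbitrary operators may be used as assertions and that true mathematical side conditions are available as premises. We do not fix a syntactic assertion language.

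**Theorem 1.** The logic of §3 is sound and relatively complete for partial, total and fair total correctness. This holds on every separable Hilbert space, for arbitrary effects as pre- and postconditions, and with nested parallelism. One countable classical auxiliary variable and one quantum auxiliary variable suffice.

Call a binary operation $\wedge$ on a convex set of Hermitian operators *admissible* if, for every quantum instrument $(a_m)$,

$$X_i\le\sum_m a_m^*(Y_{i,m})\quad(i=1,2)\quad\Longrightarrow\quad X_1\wedge X_2\le\sum_m a_m^*(Y_{1,m}\wedge Y_{2,m}).$$

This is the property of conjunction on which the Owicki–Gries soundness argument rests.

**Theorem 2.**

1. On all bounded Hermitian operators, $X+Y-I$ is the only admissible operation with unit $I$. On those $\le I$, it is the greatest one.
2. In dimension at least two, every admissible operation on effects with $X\wedge Y\le X,Y$ is degenerate: $X\wedge Y=0$ whenever $\|X\|,\|Y\|<1$.

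The third theorem shows that the unusual features of the logic are needed. Put

$$\varphi_\kappa(x)=\frac{\kappa x}{\kappa+1-x}=x-\frac{x(1-x)}{\kappa+1-x}.$$

For $x\in[0,1]$ and $\kappa>0$ we have $x-\frac1{4\kappa}\le\varphi_\kappa(x)\le x$.

**Theorem 3.** Let $\{A\}P\{B\}$ be valid in any of the three senses, and let $\kappa>0$. If an effect $A'$ satisfies $\langle\psi|A'|\psi\rangle\le\varphi_\kappa(\langle\psi|A|\psi\rangle)$ for all unit $\psi$, then $\{A'\}P\{B\}$ has a proof in which all assertions are $\ge-\kappa I$. Moreover, already for partial correctness:

- **(a)** The function $\varphi_\kappa$ is optimal. With only effects as assertions, a valid precondition $cI$, with $c<1$ arbitrarily close to 1, may admit no provable nonzero approximation.
- **(b)** Completeness fails if the auxiliary state is classical.
- **(c)** Completeness fails if the initial auxiliary value cannot depend on the input.
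- **(d)** Completeness fails if the auxiliary state is finite, even for finite-dimensional programs and with an additive loss of $1/6$ allowed.

**Origin of the method.** Stølen [5] proves completeness of a classical rely–guarantee logic that combines Jones's method [6] with the auxiliary variables of Owicki and Gries [7]. Auxiliary updates are chosen inside the proof rules. History variables determine the state, each guarantee lists a thread's steps as a function of the history, and the history is finally eliminated existentially.

We follow this plan, with a history variable that stores discarded quantum information coherently. A pure input and a history then determine a *pure* state. The main new step, Lemma 6, turns scalar submartingales on these states into operator inequalities that hold for all threads at once.

## 2. Programs and correctness

Fix a separable Hilbert space $\mathcal H$. An *instrument* $a=(a_m)$ is a finite family of completely positive maps on trace-class operators whose sum preserves trace. The dual maps $a_m^*$ satisfy $\sum_m a_m^*(I)=I$. Skip, unitary gates, resets, measurements and loop-free atomic regions are all instruments. Programs are

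$$P::=a\ \mid\ P;P\ \mid\ \mathbf{case}\ a\ \{P_m\}\ \mid\ \mathbf{while}\ a\ \mathbf{do}\ P\ \mid\ P\parallel P.$$

We present the usual interleaving semantics by a finite control automaton with entry $\iota$ and exit $\omega\ne\iota$. A transition $t=(\ell,a,(\ell_m))$ applies $a$ at location $\ell$ and goes to $\ell_m$ on outcome $m$.

- The program $a$ has one transition, from $\iota$ to $\omega$ on every outcome.
- For $P;Q$, identify the exit of $P$ with the entry of $Q$.
- For **case**, identify the exits of the branches. Add a new entry whose transition leads to the entry of $P_m$ on outcome $m$.
- For **while**, the exit of the body becomes the entry. Its transition leads to a new exit on outcome 0 and to the body's entry on outcome 1.
- For $P\parallel Q$, take the product automaton, in which one component moves at a time.

The exit is the only location without an outgoing transition.

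A *history* $h$ is a finite path of pairs $(t,m)$ from $\iota$. Write $\epsilon$ for the empty history and $\ell(h)$ for the last location. The history is *complete* if $\ell(h)=\omega$. For an input state $\rho$, put $\rho_\epsilon=\rho$ and $\rho_{h(t,m)}=a_m(\rho_h)$.

A *scheduler* $s$ chooses a transition after each incomplete history, so it sees all outcomes. It induces a probability measure on runs, in which a history consistent with $s$ has probability $\operatorname{tr}\rho_h$. Let $O_s(\rho)$ be the sum of $\rho_h$ over the complete histories consistent with $s$.

For effects $A,B$, the triple $\{A\}P\{B\}$ is *partially correct* if, for all $\rho$ and $s$,

$$\operatorname{tr}(A\rho)\le\operatorname{tr}(B\,O_s(\rho))+1-\operatorname{tr}O_s(\rho).\tag{1}$$

It is *totally correct* if, for all $\rho$ and $s$,

$$\operatorname{tr}(A\rho)\le\operatorname{tr}(B\,O_s(\rho)).\tag{2}$$

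Fairness refers to a given decomposition $P=P_1\parallel\dots\parallel P_n$ into threads, which may themselves contain $\parallel$. A run is *fair* if each thread reaches its exit or moves infinitely often. The triple is *fairly totally correct* if (2) holds whenever unfair runs have probability zero.

For $n=1$ every run is fair. Total correctness is therefore a special case and needs no separate treatment.

## 3. The logic

A proof chooses its auxiliary state: a set $\Gamma$, and a separable Hilbert space $\mathcal K$ with a unit vector $e$. The program text is never changed.

**Assertions.** An assertion $X$ is a partial map from $\Gamma$ to bounded Hermitian operators on $\mathcal H\otimes\mathcal K$, with every $X(\gamma)\le I$. Its domain is a classical predicate on $\Gamma$. Write $X\sqsubseteq Y$ if $\operatorname{dom}X\subseteq\operatorname{dom}Y$ and $X(\gamma)\le Y(\gamma)$ on $\operatorname{dom}X$. Conjunction is

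$$(X\odot Y)(\gamma)=X(\gamma)+Y(\gamma)-I\qquad\text{on }\operatorname{dom}X\cap\operatorname{dom}Y.$$

This is Łukasiewicz conjunction without truncation at zero. It is associative, commutative and monotone, and $X\odot Y\sqsubseteq X$. For two projections, its eigenspace for eigenvalue 1 is the intersection of their ranges, which is the conjunction of [3].

**Moves.** A *move* $\mu=(\gamma,f,(\gamma_m))$ consists of a source $\gamma\in\Gamma$, an instrument $f$ on $\mathcal H\otimes\mathcal K$, and a target $\gamma_m\in\Gamma$ for each outcome. It *lifts* $a$ if

$$f_m^*(D\otimes I)=a_m^*(D)\otimes I\quad\text{for all }m\text{ and all bounded }D.$$

Thus the auxiliary update does not disturb the program. Write $X\to_\mu(Y_m)$ if, whenever the source $\gamma$ lies in $\operatorname{dom}X$, each $\gamma_m$ lies in $\operatorname{dom}Y_m$ and

$$X(\gamma)\le\sum_m f_m^*(Y_m(\gamma_m)).$$

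This relation is preserved by decreasing $X$ or increasing the $Y_m$ in $\sqsubseteq$. Since $\sum_m f_m^*(I)=I$,

$$X\to_\mu(Y_m)\ \text{ and }\ X'\to_\mu(Y'_m)\quad\Longrightarrow\quad X\odot X'\to_\mu(Y_m\odot Y'_m).\tag{3}$$

Relies $R$ and guarantees $G$ are sets of moves. An assertion $X$ is *$R$-stable* if $X\to_\mu(X)_m$ for all $\mu\in R$. Write $X\xrightarrow{a}_G(Y_m)$ if each $\gamma\in\operatorname{dom}X$ is the source of some $\mu\in G$ that lifts $a$ and satisfies $X\to_\mu(Y_m)$.

**Compositional rules.** Judgements have the form $R,G\vdash\{X\}P\{Y\}$. The first four rules keep $R,G$ fixed.

- **Atom.** If $X,Y$ are $R$-stable and $X\xrightarrow{a}_G(Y)_m$, infer $\{X\}a\{Y\}$.
- **Seq.** From $\{X\}P\{Z\}$ and $\{Z\}Q\{Y\}$, infer $\{X\}P;Q\{Y\}$.
- **Case.** If $X,Y$ are $R$-stable, $X\xrightarrow{a}_G(Z_m)$, and $\{Z_m\}P_m\{Y\}$ for all $m$, infer $\{X\}\,\mathbf{case}\ a\ \{P_m\}\,\{Y\}$.
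- **While.** If $X,Y$ are $R$-stable, $X\xrightarrow{a}_G(Y,Z)$, and $\{Z\}P\{X\}$, infer $\{X\}\,\mathbf{while}\ a\ \mathbf{do}\ P\,\{Y\}$.
- **Cons.** One may shrink $R$, enlarge $G$, decrease $X$ and increase $Y$.
- **Par.**

$$\frac{R\cup G_2,\,G_1\vdash\{X_1\}P_1\{Y_1\}\qquad R\cup G_1,\,G_2\vdash\{X_2\}P_2\{Y_2\}}{R,\,G_1\cup G_2\vdash\{X_1\odot X_2\}\,P_1\parallel P_2\,\{Y_1\odot Y_2\}}$$

**Eliminating the auxiliary state.** Say that $(X,Y)$ *covers* $(A,B)$ if $Y(\gamma)\le B\otimes I$ on $\operatorname{dom}Y$ and, for all unit $\psi\in\mathcal H$,

$$\langle\psi|A|\psi\rangle\le\sup_{\gamma\in\operatorname{dom}X}\langle\psi\otimes e|X(\gamma)|\psi\otimes e\rangle.\tag{4}$$

The supremum replaces the existential quantifier in Stølen's elimination rule. A proof ends with one of two rules.

**Partial.** If $\emptyset,G\vdash\{X\}P\{Y\}$ and $(X,Y)$ covers $(A,B)$, infer partial correctness of $\{A\}P\{B\}$.

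**Fair.** Infer fair total correctness of $\{A\}P_1\parallel\dots\parallel P_n\{B\}$ from the following premises.

1. For each $i$, $\ \bigcup_{j\ne i}G_j,\,G_i\vdash\{X_i\}P_i\{Y_i\}$.
2. An assertion $J$ is $\bigcup_iG_i$-stable, and $(J\odot\bigodot_iX_i,\ J\odot\bigodot_iY_i)$ covers $(A,B)$.
3. There are an ordinal rank $r(\gamma)$ and a helpful thread $k(\gamma)$ with the following property. For each move in $G_i$ whose source $\gamma\in\operatorname{dom}J$ has $J(\gamma)\not\le0$, we have $\gamma\notin\operatorname{dom}Y_{k(\gamma)}$, and each target $\gamma'$ satisfies

$$r(\gamma')<r(\gamma),\qquad\text{or}\qquad r(\gamma')=r(\gamma)\ \text{ and }\ k(\gamma')=k(\gamma)\ne i.\tag{5}$$

Condition (5) is the classical method of helpful directions [8]. The rules Par, Partial and Fair use only the specifications of the components, never their code.

**Example.** Two threads repair a shared pair of qubits. Thread 1 measures $\sigma_z\otimes\sigma_z$ and, on result $-1$, applies $\sigma_x\otimes I$. Thread 2 does the same with $x$ and $z$ exchanged. The correction of thread $i$ is skipped with probability $\eta_i\le\frac12$.

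No auxiliary state is needed. Put $\Pi_z=(I+\sigma_z\otimes\sigma_z)/2$, and define $\Pi_x$ likewise. Let $G_1$ consist of the moves whose Kraus operators commute with $\Pi_x$, and $G_2$ of those commuting with $\Pi_z$. The sequential proof of $\{(1-\eta_1)I\}P_1\{\Pi_z\}$ uses only functions of $\Pi_z$, and these are $G_2$-stable. Thread 2 is symmetric. Par gives

$$\{(1-\eta_1-\eta_2)I\}\ P_1\parallel P_2\ \{\Pi_z+\Pi_x-I\}.$$

The postcondition is below the Bell projection $\Pi_z\Pi_x$.

## 4. Soundness

An *outline* for $R,G\vdash\{X\}P\{Y\}$ assigns an $R$-stable assertion $Z_\ell$ to each location, so that $X\sqsubseteq Z_\iota$, $Z_\omega\sqsubseteq Y$, and $Z_\ell\xrightarrow{a}_G(Z_{\ell_m})$ for every transition $(\ell,a,(\ell_m))$.

**Lemma 4.** Every derivable judgement has an outline.

*Proof.* Induct on the derivation. Atom and Cons are immediate.

For Seq, join the two outlines and keep the second one's entry assertion at the common location. For Case and While, put $X$ at the entry and $Y$ at the exit, and keep the other assertions. In each case an old exit receives a larger stable assertion, so the conditions on old transitions persist. The premises give the condition on a new transition.

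For Par, take $Z_{(\ell,\ell')}=Z^1_\ell\odot Z^2_{\ell'}$. It is $R$-stable by (3). For a transition of $P_1$, the first outline supplies a move in $G_1$. The assertion $Z^2_{\ell'}$ is stable under that move, so (3) applies again. The case of $P_2$ is symmetric. ∎

Fix an outline, a scheduler $s$, a value $\gamma_\epsilon\in\operatorname{dom}Z_\iota$, and a state $\tau_\epsilon$ on $\mathcal H\otimes\mathcal K$. Put $\rho=\operatorname{tr}_{\mathcal K}\tau_\epsilon$.

At each incomplete history $h$ consistent with $s$, choose the move that the outline supplies for $\gamma_h$ and $t=s(h)$. Let $\gamma_{h(t,m)}$ be its $m$-th target and let $\tau_{h(t,m)}=f_m(\tau_h)$. The lifting condition gives $\operatorname{tr}_{\mathcal K}\tau_h=\rho_h$. The numbers $z(h)=\operatorname{tr}(Z_{\ell(h)}(\gamma_h)\tau_h)$ satisfy

$$z(h)\le\operatorname{tr}\rho_h,\qquad z(h)\le\sum_m z(h(t,m))\ \text{ for incomplete }h.\tag{6}$$

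Under the covering condition, also $z(h)\le\operatorname{tr}(B\rho_h)$ for complete $h$.

**The rule Partial.** Take $\tau_\epsilon$ to be the pure state $\psi\otimes e$. Expanding (6) to depth $N$ gives

$$z(\epsilon)\le\operatorname{tr}(B\,O_s(\rho))+\Pr(\text{not complete after }N\text{ steps}).$$

Let $N\to\infty$ and take the supremum over $\gamma_\epsilon$. By (4), inequality (1) holds for pure inputs.

**The rule Fair.** As in the Par case of Lemma 4, the assertions $J\odot Z^1_{\ell_1}\odot\dots\odot Z^n_{\ell_n}$ form an outline in which thread $i$ uses moves from $G_i$. Expand (6) again, but stop at $h$ if it is complete or if $J(\gamma_h)\le0$. In the latter case $z(h)\le0$. Since $B\ge0$,

$$z(\epsilon)\le\operatorname{tr}(B\,O_s(\rho))+\Pr(\text{not stopped after }N\text{ steps}).$$

Consider a run that is never stopped. By (5), its rank is eventually constant. From then on the helpful thread $k$ is fixed and never moves. It is not at its exit, since $\gamma_h\notin\operatorname{dom}Y_k\supseteq\operatorname{dom}Z^k_\omega$. So the run is unfair. If unfair runs have probability zero, the last term tends to zero, and (2) follows for pure inputs.

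For fixed $s$, both sides of (1) and (2), and the probability of unfairness, are affine under countable mixtures of inputs. Spectral decomposition extends both results to mixed inputs. This proves soundness.

## 5. Completeness

### 5.1 Decomposing a history invariant

Let $\mathcal M$ be a set of moves, and let $J$ be an $\mathcal M$-stable assertion with domain $\Gamma$. For $\lambda\in[0,1]$, the assertion $J_\lambda=\lambda J+(1-\lambda)I$ is $\mathcal M$-stable, and

$$J_{\lambda/2}\odot J_{\lambda/2}=J_\lambda.\tag{7}$$

Let $R,G\subseteq\mathcal M$. A partial map $\pi$ from $\Gamma$ to the locations of a program $Q$ *tracks $Q$ under $(R,G)$* if, for each $\gamma\in\operatorname{dom}\pi$:

- **(T1)** every move in $R$ with source $\gamma$ has $\pi(\gamma_m)=\pi(\gamma)$ for all $m$;
- **(T2)** for every transition $(\pi(\gamma),a,(\ell_m))$, some move in $G$ with source $\gamma$ lifts $a$ and has $\pi(\gamma_m)=\ell_m$ for all $m$.

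Write $J_\lambda[\pi=\ell]$ for the restriction of $J_\lambda$ to $\pi^{-1}(\ell)$.

**Lemma 5.** If $\pi$ tracks $Q$ under $(R,G)$, then for every $\lambda\in[0,1]$,

$$R,G\vdash\{J_\lambda[\pi=\iota]\}\,Q\,\{J_\lambda[\pi=\omega]\}.$$

*Proof.* Induct on $Q$. By (T1), every $J_\lambda[\pi=\ell]$ is $R$-stable. By (T2), these assertions satisfy the premise $\xrightarrow{a}_G$ for each transition. This settles Atom.

For sequencing, **case** and **while**, restrict $\pi$ to the preimage of the locations of each immediate subprogram. The restriction tracks that subprogram under $(R,G)$. Apply the induction hypothesis and the corresponding rule.

For $Q_1\parallel Q_2$, write $\pi=(\pi_1,\pi_2)$. Let $G_i$ consist of the moves in $G$ whose source and targets lie in $\operatorname{dom}\pi$ and which leave $\pi_{3-i}$ unchanged. Then $\pi_i$ tracks $Q_i$ under $(R\cup G_{3-i},G_i)$. Apply the induction hypothesis with $\lambda/2$, then Par, (7) and Cons. ∎

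### 5.2 The quantum history variable

Let $\mathcal K=\ell^2(\mathbb N^*)$, with basis indexed by finite sequences, and let $e$ be the empty sequence. The append operators $S_\nu|w\rangle=|w\nu\rangle$ satisfy $S_\nu^\dagger S_{\nu'}=\delta_{\nu\nu'}I$.

For each instrument $a$ in $P$, choose Kraus operators $K_{m\nu}$ of $a_m$ and form the Stinespring dilation

$$L_m=\sum_\nu K_{m\nu}\otimes S_\nu.$$

The sum converges strongly, because its terms have orthogonal ranges and $\sum_\nu K_{m\nu}^\dagger K_{m\nu}\le I$. Moreover $L_m^\dagger(D\otimes I)L_m=a_m^*(D)\otimes I$. So the instrument $f_m(\tau)=L_m\tau L_m^\dagger$ satisfies the lifting condition for $a$.

Fix a unit vector $\psi$. Define unit vectors $\psi_h$ and probabilities $p(h,t,m)$ by

$$\psi_\epsilon=\psi\otimes e,\qquad L_m\psi_h=\sqrt{p(h,t,m)}\;\psi_{h(t,m)}.$$

When the probability is zero, choose any unit vector. Put

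$$\Pi_h=|\psi_h\rangle\langle\psi_h|,\qquad b(h)=\langle\psi_h|B\otimes I|\psi_h\rangle,\qquad E_tx(h)=\sum_mp(h,t,m)\,x(h(t,m)).$$

On input $\psi$, the $p(h,t,m)$ are the transition probabilities of the program, and $\operatorname{tr}(B\rho_h)=b(h)\operatorname{tr}\rho_h$.

A *scalar certificate* is a map $x$ from histories to $[0,1]$ such that $x(h)\le E_tx(h)$ for every transition $t$ available at $h$, and $x(h)\le b(h)$ for complete $h$.

### 5.3 From scalars to operators

**Lemma 6.** Let $x$ be a scalar certificate and let $\kappa>0$. Define

$$J(h)=\varphi_\kappa(x(h))\,\Pi_h-\kappa(I-\Pi_h).$$

Then:

1. $-\kappa I\le J(h)\le I$, and $J(h)\le0$ if $x(h)=0$;
2. $J(h)\le\sum_mL_m^\dagger J(h(t,m))L_m$ for every transition $t$ available at $h$;
3. $J(h)\le B\otimes I$ for complete $h$.

*Proof.* Part 1 is immediate. For the rest, put

$$u(h)=\frac{\kappa+1-x(h)}{\kappa(\kappa+1)}>0,\qquad\text{so that}\qquad J(h)=\frac{\Pi_h}{u(h)}-\kappa I.$$

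Since $u$ is a decreasing affine function of $x$, we have $E_tu(h)\le u(h)$. Write $h_m=h(t,m)$ and $p_m=p(h,t,m)$. Because $\sum_mL_m^\dagger L_m=I$, every vector $\xi$ satisfies

$$\langle\psi_h|\xi\rangle=\sum_m\sqrt{p_m}\,\langle\psi_{h_m}|L_m\xi\rangle.$$

By Cauchy–Schwarz,

$$|\langle\psi_h|\xi\rangle|^2\le\Big(\sum_mp_mu(h_m)\Big)\sum_m\frac{|\langle\psi_{h_m}|L_m\xi\rangle|^2}{u(h_m)}\le u(h)\sum_m\frac{\langle\xi|L_m^\dagger\Pi_{h_m}L_m|\xi\rangle}{u(h_m)}.$$

Divide by $u(h)$ and subtract $\kappa\|\xi\|^2$. This proves part 2.

For part 3, let $D=B\otimes I+\kappa I$. For $y\in[0,1]$,

$$(y+\kappa)(\kappa+1-y)=\kappa(\kappa+1)+y(1-y)\ge\kappa(\kappa+1).$$

Functional calculus therefore gives

$$\langle\psi_h|D^{-1}|\psi_h\rangle\le\frac{\kappa+1-b(h)}{\kappa(\kappa+1)}\le u(h).$$

Applying Cauchy–Schwarz to $D^{-1/2}\psi_h$ and $D^{1/2}\xi$ yields $|\langle\psi_h|\xi\rangle|^2\le u(h)\langle\xi|D|\xi\rangle$. Hence $\Pi_h/u(h)\le D$. ∎

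The last step is the familiar formula for the strength of a positive operator along a ray [9].

### 5.4 Existence of scalar certificates

**Lemma 7.** If $\{A\}P\{B\}$ is partially correct, there is a scalar certificate with $x(\epsilon)\ge\langle\psi|A|\psi\rangle$.

*Proof.* On complete histories put $x_N=b$. On the others put $x_0=1$ and $x_{N+1}=\min_tE_tx_N$. The sequence decreases. Its limit is a scalar certificate, since all sums are finite.

Consider a scheduler that follows minimising choices for $N$ steps. Then $x_N(\epsilon)$ is its expected payoff, where a run earns $b$ if it is complete by step $N$ and earns 1 otherwise. Since $b\le1$, this is at least the right side of (1). So $x_N(\epsilon)\ge\langle\psi|A|\psi\rangle$ for every $N$. ∎

A *ranked certificate* is a scalar certificate together with maps $r,k$ on histories, subject to the following condition. At every incomplete $h$ with $x(h)>0$, thread $k(h)$ is unfinished, and (5) holds for each child of $h$ reached by a step of thread $i$.

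The next lemma is in the spirit of Hart and Sharir's analysis of fair probabilistic scheduling [10].

**Lemma 8.** If $\{A\}P\{B\}$ is fairly totally correct, then for every $\delta>0$ there is a ranked certificate with $x(\epsilon)\ge\langle\psi|A|\psi\rangle-\delta$.

*Proof.* Let $v(h)$ be the supremum of $x(h)$ over ranked certificates on the subtree rooted at $h$. The zero function is such a certificate, so $0\le v\le1$. On complete histories $v=b$. We must show that $v(\epsilon)\ge\langle\psi|A|\psi\rangle$.

Fix a thread $k$. On histories where it is unfinished, define $g_0=1$ and

$$g_{N+1}(h)=\min\Big(\{E_tv(h):t\text{ of thread }k\}\cup\{E_tg_N(h):t\text{ of another thread}\}\Big).$$

These functions decrease to a limit $g$. It satisfies $g\le E_tv$ for transitions of $k$, and $g\le E_tg$ for the other transitions.

*Claim: $g\le v$.* Fix $h$ and $\eta>0$. Let $U$ be the set of extensions of $h$, including $h$, with no further step of $k$. No history in $U$ is complete. At each child $h'$ reached from $U$ by a step of $k$, choose a ranked certificate with $x(h')\ge v(h')-\eta$. These subtrees and $U$ partition the subtree at $h$.

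On $U$, set $x=\max(0,g-\eta)$, take $k$ as the helpful thread, and use one ordinal rank larger than all the $r(h')$. The inequalities for $g$ show that the result is a ranked certificate. Thus $v(h)\ge g(h)-\eta$, which proves the claim.

Now fix $\eta>0$ and build a scheduler in phases $j=1,2,\dots$. If phase $j$ starts at an incomplete $h$, select the next unfinished thread $k$ in cyclic order. By the claim, there is $N$ with $g_N(h)\le v(h)+\eta2^{-j}$. Follow the minimising choices for $g_N,g_{N-1},\dots$ until $k$ moves. If it has not moved after $N$ steps, move it. Its move ends the phase. By induction on $N$, the expected value of $v$ at the end of the phase is at most $g_N(h)$.

Every run of this scheduler $s$ is fair. After any number of phases, with complete histories left unchanged, the expected value of $v$ is at most $v(\epsilon)+\eta$. Since $v\ge0$, and $v=b$ on complete histories, monotone convergence gives

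$$\operatorname{tr}\big(B\,O_s(|\psi\rangle\langle\psi|)\big)\le v(\epsilon)+\eta.$$

Apply (2) and let $\eta\to0$. ∎

### 5.5 Assembling the derivation

Let $\{A\}P\{B\}$ be valid. Choose a countable dense set $\Psi$ of unit vectors and a nonempty countable set $\Lambda\subset(0,\infty)$. For each $\psi\in\Psi$ and integer $j\ge1$, Lemma 7 or 8 gives a certificate, ranked in the fair case, with $x(\epsilon)\ge\langle\psi|A|\psi\rangle-1/j$.

Let $\Gamma$ be the countable set of tuples $\gamma=(\psi,j,\kappa,h)$ with $\kappa\in\Lambda$. Define $J(\gamma)$ by Lemma 6, and put $\pi(\gamma)=\ell(h)$.

For each $\gamma$ and each transition $t$ at $\ell(h)$, take the move that applies the dilation $(L_m)$ and appends $(t,m)$ to $h$. Let $\mathcal M$ be the set of these moves. Then $J$ is $\mathcal M$-stable, and $\pi$ tracks $P$ under $(\emptyset,\mathcal M)$.

Put $X=J[\pi=\iota]$ and $Y=J[\pi=\omega]$. Lemma 6 gives $Y(\gamma)\le B\otimes I$. For each $\kappa\in\Lambda$ and each unit $\psi$,

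$$\sup_{\gamma\in\operatorname{dom}X}\langle\psi\otimes e|X(\gamma)|\psi\otimes e\rangle\ge\varphi_\kappa(\langle\psi|A|\psi\rangle).\tag{8}$$

For $\psi\in\Psi$, take $\gamma=(\psi,j,\kappa,\epsilon)$ and let $j\to\infty$. The general case follows by density, since for fixed $\kappa$ the operators have norm at most $\max(1,\kappa)$.

Take $\Lambda=\{1,2,\dots\}$. Since $\varphi_\kappa(x)\to x$ as $\kappa\to\infty$, inequality (8) shows that $(X,Y)$ covers $(A,B)$.

For partial correctness, apply Lemma 5 with $\lambda=1$, then Partial.

For fair total correctness, let $G_i\subseteq\mathcal M$ be the moves of thread $i$. The coordinate $\pi_i$ tracks $P_i$ under $(\bigcup_{j\ne i}G_j,G_i)$. We check the three premises of Fair.

1. Lemma 5 with $\lambda=0$ gives the first, with $X_i=I[\pi_i=\iota]$ and $Y_i=I[\pi_i=\omega]$.
2. The two conjunctions in the second are exactly $X$ and $Y$.
3. The source of a move has an incomplete history, and $J(\gamma)\not\le0$ implies $x(h)>0$. So the ranks and helpful threads of the certificates give the third.

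This proves Theorem 1. ∎

With $\Lambda=\{\kappa\}$, the same derivations use only assertions $\ge-\kappa I$. Inequality (8) then proves the first statement of Theorem 3.

## 6. Proof of Theorem 2

**Part 1.** The operation $X+Y-I$ is admissible because $\sum_ma_m^*(I)=I$.

Let $\wedge$ be admissible with unit $I$. The fair coin $a_0(\rho)=a_1(\rho)=\rho/2$ shows that $\wedge$ is jointly midpoint convex. The pair $(X,Y)$ is the midpoint of $(2X-I,I)$ and $(I,2Y-I)$. Hence

$$X\wedge Y\le X+Y-I.$$

This argument applies on both domains. On all Hermitian operators, $(I,I)$ is also the midpoint of $(X,Y)$ and $(2I-X,2I-Y)$. So $2I\le X\wedge Y+(3I-X-Y)$, which is the reverse inequality.

**Part 2.** Suppose $\|X\|,\|Y\|\le c<1$. Choose distinct rank-one projections $\Pi,\Pi'$ and a unit vector $\psi$ on which both have expectation at least $c$. A positive operator below both projections is zero, so $\Pi\wedge\Pi'=0$.

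Let $a$ be the channel that prepares $\psi$. Then $X\le a^*(\Pi)$ and $Y\le a^*(\Pi')$. Admissibility gives $X\wedge Y\le a^*(0)=0$. ∎

## 7. Proof of Theorem 3(a)–(d)

We use two observations.

First, a derivation for $P;Q$ ends in Seq followed by uses of Cons. It therefore contains an intermediate assertion $Z$ for which $\{X\}P\{Z\}$ and $\{Z\}Q\{Y\}$ are derivable. The analogous statement holds for Case.

Second, suppose $\{Z\}Q\{Y\}$ is derivable, $Y(\gamma)\le B\otimes I$ on its domain, and some schedule of $Q$ applies a unitary $V$. Applying (6) to an arbitrary initial state $\tau_\epsilon$ gives

$$Z(\gamma)\le V^\dagger BV\otimes I\qquad(\gamma\in\operatorname{dom}Z).\tag{9}$$

### (a) Optimality of $\varphi_\kappa$

Fix $c\in(0,1)$. Let $U$ be a real rotation of one qubit with $\langle0|U|0\rangle=\sqrt c$. Take

$$P=(q:=|0\rangle);(U\parallel\sigma_z),\qquad B=|0\rangle\langle0|.$$

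For the two schedules of $U\parallel\sigma_z$, the operators $V^\dagger BV$ are the projections $W_\pm$ onto $\sqrt c\,|0\rangle\pm\sqrt{1-c}\,|1\rangle$. Thus $\{cI\}P\{B\}$ is valid.

Consider a proof of $\{A'\}P\{B\}$ whose intermediate assertion is $\ge-\kappa I$, where $\kappa\ge0$. In the simulation of §4, the state after the reset has the form $|0\rangle\langle0|\otimes\tau$, with some auxiliary value $\gamma$. By (9), the operator $T=\operatorname{tr}_{\mathcal K}((I\otimes\tau)Z(\gamma))$ satisfies $-\kappa I\le T\le W_\pm$.

Conjugation by $\sigma_z$ exchanges $W_+$ and $W_-$. So the diagonal part $\operatorname{diag}(\alpha,\beta)=(T+\sigma_zT\sigma_z)/2$ satisfies the same bounds. Positivity of $W_+-\operatorname{diag}(\alpha,\beta)$ gives

$$(c-\alpha)(1-c-\beta)\ge c(1-c),$$

with both factors positive. Since $\beta\ge-\kappa$, we obtain $\alpha\le\varphi_\kappa(c)$. By (6) and (4), $A'\le\varphi_\kappa(c)I$.

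This matches the first statement of the theorem. For $\kappa=0$ it forces $A'=0$.

### (b) Classical auxiliary state

Call the auxiliary state *classical* if all assertions are block diagonal in one orthonormal basis of $\mathcal K$. This includes $\mathcal K=\mathbb C$ with arbitrary $\Gamma$.

Let $S=\operatorname{diag}(1,i)$ and let $\mathsf H$ be the Hadamard gate. Up to phase, the program

$$N_z=(\sigma_x\parallel S);(\sigma_xS)^\dagger$$

applies $I$ or $\sigma_z$, at the scheduler's choice. Similarly, $N_x=\mathsf H;N_z;\mathsf H$ applies $I$ or $\sigma_x$.

Let Mix reset two qubits $q,q'$, prepare a Bell pair, and reset $q'$. Its output is $\frac I2\otimes|0\rangle\langle0|$. Take $P=\mathrm{Mix};(N_z;N_x)$, with the second part acting on $q$. Let $B$ be the projection on $q$ with Bloch vector $(1,1,1)/\sqrt3$. Then $\{\frac12I\}P\{B\}$ is valid.

The four schedules of $N_z;N_x$ give projections $W_j$ whose Bloch vectors $n_j$ form a regular tetrahedron. For a unit vector $w\in\mathbb R^3$, put $y_j=n_j\cdot w$ and $y=\min_jy_j$. Then $\sum_jy_j=0$ and $\sum_jy_j^2=4/3$, so

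$$0\le\sum_j(y_j-y)(1-y_j)=-\tfrac43-4y.$$

Thus on every pure qubit state, some $W_j$ has expectation $(1+y)/2\le1/3$. A Hermitian qubit operator below all the $W_j$ is therefore at most $I/3$.

By (9), this applies to each block of the intermediate assertion, compressed to $q'=|0\rangle$. The joint state after Mix is supported on $q'=|0\rangle$. By (6) and (4), every provable precondition is at most $I/3$.

### (c) A fixed initial auxiliary value

Take $B=|0\rangle\langle0|$ and, with the fair coin of §6,

$$P=\mathbf{case}\ \mathrm{coin}\ \{N_x,\ \ \mathsf H;N_x\}.$$

Under each scheduler the success probability is the expectation of $(W+W')/2$, where $W$ projects onto $|0\rangle$ or $|1\rangle$, and $W'$ projects onto $|+\rangle$ or $|-\rangle$. Its least eigenvalue is $(2-\sqrt2)/4$. So $\{\frac{2-\sqrt2}4I\}P\{B\}$ is valid.

Suppose a proof of $\{A'\}P\{B\}$ uses a single $\gamma$ to witness (4) for all $\psi$. The Case rule gives $A'\le T_0+T_1$, where

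$$T_m=(I\otimes\langle e|)\,f_m^*(Z_m(\gamma_m))\,(I\otimes|e\rangle).$$

By (9) and the lifting condition, $T_0\le\frac12|0\rangle\langle0|$ and $T_0\le\frac12|1\rangle\langle1|$. Hence $\operatorname{tr}T_0\le0$. The same argument in the basis $|\pm\rangle$ gives $\operatorname{tr}T_1\le0$. Since $A'\ge0$, it follows that $A'=0$.

### (d) Finite auxiliary state

We use the following theorem of Condon and Lipton, in the form given by Madani, Hanks and Condon [11]. Given a rational probabilistic finite automaton, it is undecidable which of two promised cases holds: some word is accepted with probability greater than $2/3$, or every word is accepted with probability at most $1/3$.

Given an automaton, use one register for its state and one flag qubit. The program initialises both. It then runs in parallel a thread $\mathit{flag}:=1$ and, for each letter $\alpha$, a thread

$$\mathbf{while}\ \mathit{flag}=0\ \mathbf{do}\ \mathrm{step}_\alpha.$$

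Here $\mathrm{step}_\alpha$ is the one-outcome channel that implements the stochastic matrix of $\alpha$.

The flag tests are deterministic, so each scheduler has a single run of probability one. If that run terminates, it has applied some word, and every word arises in this way. Let $B$ project onto the rejecting states. Then $\{cI\}P\{B\}$ is partially correct exactly when all words are accepted with probability at most $1-c$.

Fix finite $|\Gamma|$ and $\dim\mathcal K$, and let $G$ be the set of all moves. The existence of an outline with $R=\emptyset$ whose entry and exit assertions cover $(\frac12I,B)$ is a first-order sentence over the reals. Indeed, domains and targets range over finite sets, assertions and lifts are finite matrices under semialgebraic constraints, and the supremum in (4) is a maximum. By Tarski's theorem the sentence is decidable. By §4, such an outline implies that $\{\frac12I\}P\{B\}$ is valid.

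Suppose that $\{\frac12I\}P\{B\}$ had a proof with finite auxiliary state whenever $\{\frac23I\}P\{B\}$ was valid. Search simultaneously for a finite outline and for a word accepted with probability greater than $2/3$. Under the promise exactly one search succeeds, and it identifies the case. This contradicts the cited theorem. ∎
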